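\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T_{\pm}}
\newcommand{\SQS}{\operatorname{SQS}}

\title{The existence of cyclic Steiner quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner quadruple system on $\Z_v$ is cyclic if every translation is an automorphism. Liu and Feng recently determined the orders of the cyclic systems in which each block orbit is fixed by negation. This paper removes the symmetry hypothesis: a cyclic Steiner quadruple system of order $v$ exists if and only if $v\equiv2,4\pmod6$ and $v\notin\{8,14,16\}$. We also prove that a strictly cyclic system exists if and only if $v\equiv2,10\pmod{24}$, and that a cyclic system invariant under negation exists if and only if $v\equiv2,4,10,20\pmod{24}$. The constructions combine matchings in K\"ohler graphs with a few asymmetric base blocks. They include a computer-free proof of the theorem of Liu and Feng.
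\end{abstract}

\section{Introduction}

A \emph{Steiner quadruple system} $\SQS(v)$ is a family of $4$-subsets of a $v$-set, called blocks, that covers each $3$-subset (triple) exactly once. Hanani~\cite{Hanani} showed that such a family exists precisely when $v\equiv2,4\pmod6$. We call these orders \emph{admissible}.

An $\SQS(v)$ on $\Z_v$ is \emph{cyclic} if it is invariant under all translations. It is then described by one \emph{base block} from each translation orbit. An orbit is \emph{full} if it has $v$ blocks and \emph{short} if it has fewer, and a cyclic system without short orbits is \emph{strictly cyclic}. A cyclic system is \emph{$R$-cyclic} if $-B$ is a block for every block $B$, and \emph{$S$-cyclic} if $-B$ is always a translate of $B$. The following restrictions are known. The first is due to Guregov\'a and Rosa~\cite{GuregovaRosa}, the second comes from counting orbits, and for the third see~\cite{ChangEtAl}.

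\begin{lemma}\label{lem:necessary}
There is no cyclic $\SQS(v)$ for $v\in\{8,14,16\}$. A strictly cyclic $\SQS(v)$ has $v\equiv2,10\pmod{24}$, and an $R$-cyclic $\SQS(v)$ has $v\equiv2,4,10,20\pmod{24}$.
\end{lemma}

The study of cyclic systems goes back to Fitting~\cite{Fitting}. K\"ohler~\cite{Kohler} turned Fitting's method into a $1$-factor problem in a graph, whose solutions are $S$-cyclic systems. After work of Piotrowski~\cite{Piotrowski}, Siemon~\cite{Siemon} and others, this problem was solved by Liu and Feng, who confirmed a conjecture of Grannell and Griggs~\cite{GGSurvey} by means of a spectral bound and a computer calculation.

\begin{theorem}[Liu--Feng~\cite{LiuFeng}]\label{thm:LF}
The orders of $S$-cyclic Steiner quadruple systems are the integers $v\equiv2,4,10,20\pmod{24}$ with no prime divisor congruent to $3$ modulo $4$.
\end{theorem}

These orders form a set of density zero. Other cyclic systems have come from computer searches and from recursive constructions; see~\cite{Cho,GGProduct,FengChangJi,FengChang}. As recorded in~\cite[Sections~1 and~7]{LiuFeng}, the existence problems for cyclic, strictly cyclic and $R$-cyclic systems all remained open, the first of them even for the orders $2p$ and $4p$ with $p\equiv3\pmod4$ prime. For general $v$, Chee~\cite{Chee} recently obtained cyclic packings that miss only a proportion $o(1)$ of the triples.

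We settle all three problems by showing that Lemma~\ref{lem:necessary} lists the only obstructions.

\begin{theorem}\label{thm:cyclic}
A cyclic $\SQS(v)$ exists if and only if $v\equiv2,4\pmod6$ and $v\notin\{8,14,16\}$.
\end{theorem}

\begin{theorem}\label{thm:strict}
A strictly cyclic $\SQS(v)$ exists if and only if $v\equiv2,10\pmod{24}$.
\end{theorem}

\begin{theorem}\label{thm:R}
An $R$-cyclic $\SQS(v)$ exists if and only if $v\equiv2,4,10,20\pmod{24}$.
\end{theorem}

The only design taken from the literature is the cyclic $\SQS(32)$ of Grannell and Griggs~\cite{GG32}. All other constructions can be checked by hand. In particular, we do not use Theorem~\ref{thm:LF}, and we recover its existence part in Remark~\ref{rem:S}.

Section~\ref{sec:kohler} fixes notation for K\"ohler graphs, and Section~\ref{sec:odd} finds maximum matchings in the graphs of odd order that we need. Section~\ref{sec:recursive} contains the recursive constructions. Sections~\ref{sec:R}, \ref{sec:14} and~\ref{sec:8} give the direct constructions, according to the residue of $v$ modulo $24$. The main theorems are proved in Section~\ref{sec:existence}, and Section~\ref{sec:remarks} gives a consequence for optical orthogonal codes.

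\section{K\"ohler graphs}\label{sec:kohler}

All groups in this paper are cyclic of order prime to $3$, so every triple has a full translation orbit. If the triples of a list of base blocks lie in pairwise distinct orbits, then the block orbits are full and cover each triple of those orbits once. In a group of even order, $h$ denotes the element of order $2$.

For $d\notin\{0,h\}$, let $I(d)$ and $R(d)$ be the translation orbits of $\{-d,0,d\}$ and $\{0,h,d\}$. Their members are the \emph{isosceles} and the \emph{right-angled} triples, and all other triples are \emph{irregular}. The \emph{kite}
$$
Q(d):=\{0,h,d,-d\}
$$
covers $I(d)$, $I(d+h)$, $R(d)$ and $R(-d)$. Its orbit depends only on $\{\pm d,\pm d+h\}$, and is full unless $Q(d)$ is the subgroup of order $4$. The kite orbits together cover each isosceles or right-angled triple exactly once.

For an irregular triple $T$, the translation orbits of $T$ and $-T$ are distinct, and we denote their union by $\T(T)$. These unions are the vertices of the \emph{K\"ohler graph} $\K_v$. Each orbit of a \emph{trapezoid} $\{0,a,b,a+b\}$ with irregular triples is an edge, which joins $\T(\{0,a,b\})$ to $\T(\{0,a,a+b\})$. The two ends are distinct, and the orbit covers each triple in them once~\cite[Section~2]{MunemasaSawa}. Kite and trapezoid orbits are fixed by negation.

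Our direct constructions follow one pattern. We choose base blocks that cover exactly once the isosceles triples, the right-angled triples and the triples in a set $Z$ of vertices, and cover nothing else. A $1$-factor of $\K_v-Z$ then completes a cyclic $\SQS(v)$. When a kite $Q(d)$ is omitted, we cover $R(d)$ and $R(-d)$ by one of
$$
Q_1(d):=\{0,h,d,d+h\},\qquad Q_2(d):=\{0,h,d,h-d\}.
$$
The first has an orbit of length $v/2$ and covers nothing else. The second also covers the vertex $\T(\{0,d,h-d\})$.

Let $v$ be even. A triple or vertex is \emph{mixed} if it involves points of both parities. Each mixed vertex can be written in the two forms
$$
[x,y]:=\T(\{0,x,y\}),\qquad (e;t):=\T(\{0,e,t\})=[t,t-e],
$$
with $x,y,t$ odd and $e$ even. The only identifications are generated by $[x,y]=[y,x]=[-x,-y]$ and $(e;t)=(e;e-t)=(-e;-t)$. We use two kinds of edges, each present whenever both ends are irregular:
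$$
\text{\emph{line edges} }(e;t)\sim(e;t+e),\qquad
\text{\emph{rungs} }[x,y]\sim[x,-y],\text{ that is, }(e;t)\sim(2t-e;t).
$$
They come from the trapezoids $\{0,e,t,t+e\}$ and $\{0,x,y,x+y\}$. The vertices $(e;t)$ with a given $\pm e$, together with their line edges, form \emph{line $e$}. The lines partition the mixed vertices. A path or cycle is called even or odd according to its number of vertices.

If $v=2n$ with $n$ odd, we read $x,y,e,t$ modulo $n$. Then $[x,y]$ is a vertex exactly when $x,y\ne0$ and $x\ne\pm y$. Hence the rungs form a $1$-factor on the mixed vertices, as observed in~\cite[Section~3]{GGSurvey}. The other vertices induce a copy of $\K_n$.

\section{Matchings in K\"ohler graphs of odd order}\label{sec:odd}

For odd $n$, let $G_n$ be the subgraph of $\K_n$ induced by the triples whose differences generate $\Z_n$. Then $\K_n$ is the disjoint union of copies of the graphs $G_d$ with $d\mid n$. The group $U:=\Z_n^\times/\{\pm1\}$ acts on $G_n$ by multiplication. Write $T(t):=\T(\{0,1,t\})$.

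\begin{theorem}\label{thm:matching}
Let $p,q\ge5$ be distinct primes.
\begin{enumerate}
\item[(i)] If $p\equiv1\pmod4$, then $G_p$ has a $1$-factor.
\item[(ii)] If $p\equiv q\equiv3\pmod4$, then $G_{pq}$ has a $1$-factor.
\item[(iii)] If $p\equiv3\pmod4$ and $n\in\{p,p^2\}$, then $G_n-uT(3)$ has a $1$-factor for every $u\in U$.
\end{enumerate}
\end{theorem}

The paths and intervals in the proof are those studied by Siemon~\cite{Siemon} and in~\cite[Section~4]{LiuFeng}, where the relation $\alpha\beta\equiv-1$ below also appears. The cycles appear in~\cite[Section~3]{MunemasaSawa}. We work in $G_n$ itself rather than in its quotient by $U$, and this makes it unnecessary to exclude bridges in the quotient.

\subsection{Corners and tracks}

The graph $G_5$ is empty. Let $n\ge7$ be one of the orders in Theorem~\ref{thm:matching}, and put $\mu:=|U|$. A vertex of $G_n$ corresponds to its differences $\pm\{a,b,c\}$, where $a,b,c$ are distinct and nonzero, have sum $0$ and generate $\Z_n$. Counting the pairs $(a,b)$ gives
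$$
|V(G_n)|=\frac{\varphi(n)}{12}\Bigl(n\prod_{r\mid n,\ r\text{ prime}}\bigl(1+\tfrac1r\bigr)-6\Bigr).
$$
This number is even in cases (i) and (ii), and odd in case (iii).

The classes $\pm a,\pm b,\pm c$ are the \emph{sides} of the vertex. They are distinct, they determine the vertex, and at least one is a unit. A \emph{corner} is a vertex together with two of its sides. The corner with sides $a,b$ gives an edge to $\pm\{a,-b,b-a\}$ unless $b=2a$ or $a=2b$, in which case we call it a \emph{stub}. There are $\mu$ stubs. They form one $U$-orbit and lie at the vertices $uT(3)$.

The vertices with side $a$ have the form $\T(\{0,a,t\})$, where $t$ and $a-t$ give the same vertex. The two corners containing $a$ lead from $t$ to $t\pm a$. If $a=u$ is a unit, these vertices form the path
$$
P_u:\quad uT(3),\ uT(4),\ \ldots,\ uT((n-1)/2),
$$
which has a stub at each end. If $a$ is not a unit, they form cycles whose length is the order of $a$, a prime at least $7$. On such a cycle the sides $t+ia$ are distinct, and at least six of them are units. We call all these paths and cycles \emph{tracks}. Each vertex lies on three tracks, and each corner on two. The group $U$ permutes the paths regularly, and the paths cover all vertices. Any two paths meet, since for $2\le t\le(n-1)/2$ some vertex of $P_1$ has side $t$. Thus $G_n$ is connected.

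\subsection{Proof of Theorem~\ref{thm:matching}}

Let $\delta$ be the number of vertices missed by a maximum matching. Let $D$ be the set of vertices missed by some maximum matching, $A$ the set of their neighbours outside $D$, and $C$ the set of remaining vertices. These sets are $U$-invariant. By the Gallai--Edmonds theorem~\cite[Theorem~3.2.1]{LovaszPlummer}, the graph induced on $D$ has $|A|+\delta$ components, all of odd order. Below, ``component'' refers to these. In view of the parity of $|V(G_n)|$, it suffices to show that $\delta\ge1$ implies $\delta=1$ and $T(3)\in D$.

Assume that $\delta\ge1$. If $D=V(G_n)$, the claim follows from connectedness, so assume otherwise. For a component $L$, let $b(L)$ count the corners at vertices of $L$ that are stubs or lead out of $L$. Then $b(L)=3|L|-2|E(L)|$ is odd. A \emph{segment} of $L$ is a maximal subpath of a track lying in $L$, where cycles wholly contained in $L$ are disregarded. Each segment has two ends, and an end is one of the counted corners together with one of its two sides. Hence $L$ has exactly $b(L)$ segments. The two sides of a corner give different segments, so $b(L)\ge3$.

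Let $\omega$ count the corners at vertices of $A$ that do not lead into $D$, and let $\mu_D\in\{0,\mu\}$ count the stubs in $D$. Counting the edges between $A$ and $D$ gives
$$
3\delta=\mu_D-\omega-\sum_L\bigl(b(L)-3\bigr).
$$
Therefore $\mu_D=\mu$ and $T(3)\in D$. Suppose for a contradiction that $\delta\ge2$. Then
\begin{equation}\label{eq:budget}
\omega+\sum_L\bigl(b(L)-3\bigr)\le\mu-6.
\end{equation}

\smallskip\noindent\emph{Step 1: $C$ is empty, and no edge of a path $P_u$ lies inside $A$.}
Both ends of $P_1$ lie in $D$, and $P_1$ meets every $U$-orbit of vertices. If the claim fails, then $P_1$, and hence every $P_u$, contains two corners counted by $\omega$. Each corner lies on at most two paths, so $\omega\ge\mu$, contrary to~\eqref{eq:budget}.

\smallskip\noindent\emph{Step 2: components with more than one vertex.}
Let $|L|>1$, put $b:=b(L)$, and let $S$ be the stabilizer of $L$ in $U$, of order $s$. We have $b\ge5$. Indeed, if $L$ contains a cycle track, its unit sides give six segments. Otherwise every side occurring in $L$ gives a segment, and at least four sides occur.

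An element of $U$ fixing an end fixes all three sides of a vertex and is therefore trivial. Thus $s\mid2b$. Also $b\ge s$, because $S$ acts freely on the segments lying on paths. The $\mu/s$ images of $L$ contribute $\mu(b-3)/s$ to~\eqref{eq:budget}, so $b\le s+2$ and $S\ne U$. If $b>s$, then $2b\ge3s$. This forces $b=5$ and $s\in\{3,4\}$, contrary to $s\mid2b$. Hence $b=s$, and we obtain the following.
\begin{itemize}
\item[$(*)$] The subgroup $S$ is proper and of odd order. The segments of $L$ lie on paths and form one $S$-orbit. Consequently the union of the images of $L$ meets $P_1$ in a single segment, and if this segment belongs to $L$, then every unit side occurring in $L$ lies in $S$.
\end{itemize}

\noindent\emph{Step 3: the order $n=p^2$.}
Here every corner has a unit side, so $A$ is independent by Step~1. A cycle track is odd and cannot alternate between $A$ and one-vertex components. It therefore meets a larger component, and by $(*)$ it lies inside that component. Such a component has $s=b\ge7$, so its orbit contributes more than $\mu/2$ to~\eqref{eq:budget}. Thus all cycle tracks lie in a single orbit of components. By $(*)$, the vertices $T(p)$ and $T(2p)$ lie in one segment of $P_1$, and the corresponding stabilizer contains $p+1,\ldots,2p-1$. These elements generate $U$, a contradiction.

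\smallskip\noindent\emph{Step 4: cases (i) and (ii).}
If $n=pq$, a cycle track of length $q$ is preserved by the unit congruent to $-1$ modulo $q$ and to $1$ modulo $p$, and likewise with $p$ and $q$ exchanged. Since $s$ is odd, no component contains a cycle track. For prime $n$ there are no cycle tracks. In both cases a segment of a component with $|L|>1$ has $3|L|/s$ vertices, which is an odd number. So $P_1$ consists of odd segments separated by single vertices of $A$. Hence $(n-5)/2$ is odd, which is false in cases (i) and (ii).

\smallskip\noindent\emph{Step 5: the order $n=p\equiv3\pmod4$.}
We have $p\ge11$, since $G_7$ has one vertex. By Step~4, a vertex $T(t)$ of $P_1$ has $t$ even if it lies in $A$, and $t$ odd if it is a one-vertex component.

Suppose that $\tau,\tau'\in\{3,\ldots,(p-1)/2\}$ have opposite parity and $\tau\tau'\equiv1\pmod p$. Then $T(\tau')=\tau'T(\tau)$. Hence both vertices lie in one segment $T(\alpha+1),\ldots,T(\beta)$ of a component $L$ with $|L|>1$, and $\alpha$ is even. By $(*)$, the stabilizer $S$ contains $\alpha,\ldots,\beta$. The corners ending this segment have differences $(1,\alpha)$ and $(1,-\beta)$. Multiplying the first by $\alpha^{-1}\in S$ gives the corner $(1,\alpha^{-1})$, which must also end this segment. Since $\alpha\not\equiv\pm1$, we obtain $\alpha\beta\equiv-1\pmod p$. In particular, $\beta>\sqrt p$.

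If $\beta\ge2\alpha$, then $2\in S$, and repeated doubling shows that $S$ contains $1,\ldots,\beta$. By Thue's lemma every unit is $\pm x/y$ with $1\le x,y<\sqrt p$, so $S=U$, contrary to $(*)$. Therefore
$$
p-1\le\alpha\beta\le\alpha(2\alpha-1).
$$
It follows that $\alpha\ne2$, so $\tau>4$, and that $\tau>8$ if $p>67$.

Apply this to $\tau'=(p+1)/\tau$. The choices $\tau=3$ and $\tau=4$ exclude $p\equiv2\pmod3$ and $p\equiv3\pmod8$. Thus $p\equiv7\pmod{24}$, and $p=31$ or $p\ge79$. For $p\ge79$, the choices $\tau=8$ and $\tau=5$ give
$$
p\equiv15\pmod{16},\qquad p\not\equiv4\pmod5,
$$
and both statements also hold for $p=31$.

We may now take $\tau=(p+8)/3$ and $\tau'=3(p+1)/8$. The vertex $T((p+2)/3)$ lies in the orbit of $T(3)$. It is outside the segment, since otherwise $(*)$ would give $\alpha=2$. As $\alpha$ is even, $\alpha=(p+5)/3$. Hence $p\mid5\beta+3$, and $p/3<\beta<p/2$ gives $5\beta+3=2p$. This means that $p\equiv4\pmod5$, a contradiction. \qed

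\section{Recursive constructions}\label{sec:recursive}

\begin{definition}
Let $H$ be the subgroup of even order $g$ in $\Z_v$. A \emph{$(v,g)$-design} is a translation-invariant family of $4$-subsets that covers no triple lying in a coset of $H$ and covers every other triple once. It is \emph{reversible} if it is also invariant under negation.
\end{definition}

Placing a cyclic $\SQS(g)$ on $H$ and its cosets \emph{fills} a $(v,g)$-design to a cyclic $\SQS(v)$. The result is $R$-cyclic if both ingredients are invariant under negation.

Lemma~\ref{lem:inflate} below is a variant of the product constructions in~\cite{Piotrowski,FengChangJi}, and Lemma~\ref{lem:double} is the classical doubling construction; see~\cite{Hanani,Cho}. We give the proofs because we need to modify the first construction locally.

Let $N$ be a subgroup of odd order in $\Z_v$, and put $W:=N+\{0,h\}$. A \emph{piece} is an edge set $\{x_1,x_2\}\times\{y_1,y_2\}$ in the complete graph on $W$, where the two sets are disjoint, $x_1\ne x_2$ and $x_1+x_2=y_1+y_2$. It is a $4$-cycle if $y_1\ne y_2$, and a path $(x_1,y_1,x_2)$ otherwise. A \emph{tiling of $W$ with leave $E$} is a partition of the edges outside $E$ into pieces and $1$-factors $F_c$ $(c\in N)$, where $F_c$ is invariant under $x\mapsto2c-x$.

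There is always a tiling with empty leave. Let $F_c$ consist of $\{c,c+h\}$ and all edges $\{x,2c-x\}$. The remaining edges have differences in $(h+N)\setminus\{h\}$. Those with a given difference form even cycles, which we cut into paths of two edges.

\begin{lemma}\label{lem:tiling}
Let $2d\notin W$. A tiling of $W$ with leave $E$ gives a negation-invariant family of full orbits that covers exactly once the translates of
$$
\{x,d,2c-d\}\quad(x\in W,\ c\in N),\qquad \pm\{x,y,d\}\quad(x,y\in W,\ x\ne y,\ xy\notin E),
$$
and covers nothing else.
\end{lemma}

\begin{proof}
Reduction modulo $W$ shows that the listed triples lie in distinct orbits. For $xy\in F_c$, take the base block $\{x,y,d,2c-d\}$. It covers $\{x,d,2c-d\}$, $\{y,d,2c-d\}$, $\{x,y,d\}$ and $-\{2c-x,2c-y,d\}$. By the symmetry of $F_c$, these blocks cover all triples of the first kind, and both triples of the second kind for each edge of each $F_c$.

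For a piece, put $B:=\{x_1,y_1,d,d+x_1-y_2\}$. This block covers $\{x_1,y_1,d\}$, $\{x_2,y_2,d\}$, $-\{x_1,y_2,d\}$ and $-\{x_2,y_1,d\}$. Take $B$ and $-B$ for a $4$-cycle, and the trapezoid $B$ alone for a path.
\end{proof}

\begin{lemma}\label{lem:inflate}
If there is a reversible $(u,g)$-design with $\gcd(u,4)\mid g$, then there is a reversible $(un,gn)$-design with full orbits for every $n$ prime to $6$.
\end{lemma}

\begin{proof}
In the given design, the block containing $\{-d,0,d\}$ is fixed by negation and is therefore $Q(d)$. So every block containing two points with difference $h$ is a kite. Any other block is fixed by no nonzero translation and by at most one reflection $x\mapsto c-x$, and such a reflection fixes none of its points.

Let $N$ and $H$ be the subgroups of orders $n$ and $gn$ in $\Z_{un}$, and identify $\Z_{un}/N$ with $\Z_u$. Choose one block $\{b_1,b_2,b_3,b_4\}$ from each orbit of non-kites under translations and negation, and choose a preimage $\gamma$ of $b_1+b_2-b_3-b_4$. If a reflection fixes the block, number its points so that $b_1+b_2=b_3+b_4$, and choose $\gamma=0$. Take all sets $\{x_1,x_2,x_3,x_4\}$ in which $x_i$ is a preimage of $b_i$ and $x_1+x_2-x_3-x_4=\gamma$. They cover each lift of each triple of the block once. They are permuted by every translation or reflection whose image fixes the block. Their images under all translations and reflections therefore cover exactly once the lifts of the triples in non-kites.

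The triples still to be covered are those listed in Lemma~\ref{lem:tiling} with $E=\varnothing$, for one $d$ from each class $\pm d+W$ outside $H$. The hypothesis on $g$ ensures that $2d\notin W$. A tiling with empty leave for each class completes the design.
\end{proof}

\begin{lemma}\label{lem:double}
If there is a $(u,g)$-design with $4\mid g$, then there is a $(2u,2g)$-design.
\end{lemma}

\begin{proof}
Identify $\Z_{2u}/\{0,h\}$ with $\Z_u$. For each base block, choose preimages of its four points, and take the eight sets obtained by adding $h$ to an even number of them. These cover each lift of each triple of the block once, and are permuted by translation by $h$.

Since $4\mid g$, no block is fixed by a translation of order $4$. For a short orbit we may thus choose the preimages $0,f,a,a+f$, where $2f=h$. Translation by $f$ adds $h$ to two of these points and so permutes the eight sets. Hence the translates of all the chosen sets cover each lifted triple once. The orbits of $Q_1(d)$, for $d$ outside the subgroup of order $2g$, cover the remaining triples.
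\end{proof}

\section{The case \texorpdfstring{$v\equiv2,4,10,20\pmod{24}$}{v = 2, 4, 10, 20 (mod 24)}}\label{sec:R}

Every system in this section contains all the kites.

\subsection{The orders \texorpdfstring{$2p$ and $4p$}{2p and 4p}}

\begin{proposition}\label{prop:4p}
Let $p\ge5$ be prime. There is an $R$-cyclic $\SQS(4p)$. If $p\equiv1\pmod4$, there are $S$-cyclic systems of orders $2p$ and $4p$.
\end{proposition}

\begin{proof}
The rungs and Theorem~\ref{thm:matching} give a matching of $\K_{2p}$ that is perfect if $p\equiv1\pmod4$, and otherwise misses one prescribed vertex $uT(3)$ of $G_p$. This settles the order $2p$.

In $\K_{4p}$, use this matching on the vertices that are not mixed. The lines are $2u$ and $4u$ with $u\in\{1,3,\ldots,p-2\}$. Line $4u$ is a $p$-cycle, formed by the vertices $(4u;t)$ with $t\equiv1\pmod4$. Line $2u$ is the even path with vertices $(2u;(2j+1)u)$, $1\le j\le p-1$, and the rung at its $j$th vertex leads to line $4ju$.

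If $p\equiv3\pmod4$, add the base blocks $\pm\{0,1,5,13\}$. They cover the missed vertex, which we take to be $\T(\{0,4,12\})$, and one vertex on each of the distinct lines $4$, $8$ and $12$. For either residue of $p$, an even number of cycles is now untouched. Pair them arbitrarily. For a pair $4u,4u'$, use the rungs at the first and the $j$th vertex of line $2u$, where $j$ is the even integer in $[2,p-1]$ with $ju\equiv\pm u'\pmod p$. Every cycle has now lost one vertex, and what remains of every line is a union of even paths.
\end{proof}

\subsection{The orders \texorpdfstring{$2pq$}{2pq}}

Let $v=2n$ with $n$ odd. For a mixed vertex $V$, let $V^*$ be the other end of its rung. A \emph{chain} is a sequence $V_0,\ldots,V_r$ of mixed vertices on distinct rungs, each obtained from the previous one by a \emph{step} $[x,y]\to[x+2y,y]$. Since $[-x,y]\sim[x+2y,y]$ is a line edge, we may replace the rungs of the chain by the edges $V_i^*V_{i+1}$. This \emph{frees} $V_0$ and $V_r^*$, and keeps all other mixed vertices matched. We write $\Rightarrow$ for the shortest run of steps in which one entry stays fixed.

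\begin{proposition}\label{prop:2pq}
Let $p,q\ge7$ be primes congruent to $3$ modulo $4$, possibly equal. There is an $R$-cyclic $\SQS(2pq)$.
\end{proposition}

\begin{proof}
We choose two triples $X_1,X_2$ of odd points, written modulo $pq$, and add the base blocks $\pm(\{0\}\cup X_i)$. In each case below, $X_1$ and $X_2$ represent vertices of the form $uT(3)$ in the two graphs $G_d$, $d\mid pq$, that have an odd number of vertices. Theorem~\ref{thm:matching} then matches the other vertices that are not mixed. It remains to find three chains, with no rung in common, that free the six vertices $[x,y]$ with $\{x,y\}\subset X_1$ or $\{x,y\}\subset X_2$. Note that the rung at $[x,y]$ corresponds to the pair $\{\pm x,\pm y\}$.

\smallskip\noindent\emph{Case 1: $p\ne q$.} Let $a,b\in\Z_{pq}$ have orders $p$ and $q$. Take
$$
X_1=\{4a,\ 4a+b,\ 4a-2b\},\qquad X_2=\{4b,\ 4b+a,\ 4b-2a\},
$$
and the chains
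\begin{gather*}
[4a,4a+b]\Rightarrow[4a,b-a]\Rightarrow[4b,b-a]\Rightarrow[4b,-4b-a],\\
[4a,4a-2b]\Rightarrow[4a,-2a-2b]\Rightarrow[-4b,-2a-2b]\Rightarrow[-4b,4b-2a],\\
[4a-2b,4a+b]\Rightarrow[12a,4a+b]\Rightarrow[12a,b-a]\Rightarrow[12b,b-a]\\
\Rightarrow[12b,-4b-a]\Rightarrow[4b-2a,-4b-a].
\end{gather*}
The vertices with a nonunit entry lie in six runs, whose fixed entries are $4a,4a,12a$ and $4b,-4b,12b$. The other entry stays in $b+\langle a\rangle$, $-2b+\langle a\rangle$, $b+\langle a\rangle$ and in $-a+\langle b\rangle$, $-2a+\langle b\rangle$, $-a+\langle b\rangle$, respectively. Within each group of three runs the rungs are distinct. A rung common to the two groups would require $4\equiv\pm1$ or $\pm2$ modulo one of the primes, or $12\equiv\pm1$ modulo both. Neither is possible.

The remaining vertices are the two ends of the third chain, the vertex $[2a+2b,b-a]$, and the vertices $[(12-2i)a+2ib,b-a]$ with $1\le i\le5$. Since $p,q\ge7$ and $p+q\ge18$, these are irregular and lie on distinct rungs.

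\smallskip\noindent\emph{Case 2: $p=q$.} Take $X_1=\{1,1-2p,1+4p\}$ and $X_2=\{2p-1,1,5-4p\}$. The latter is a translate of $(2-2p)\{0,1,3\}$. The first chain is the single vertex $[1,2p-1]$. The other two are
\begin{gather*}
[2p-1,5-4p]\to[2p-1,3]\to[2p-1,1+4p],\\
[1,5-4p]\Rightarrow[1,-3p]\Rightarrow[1-6p,-3p]\Rightarrow[1-6p,1-8p]\\
\Rightarrow[3p,1-8p]\Rightarrow[3p,1+4p]\Rightarrow[-1,1+4p].
\end{gather*}
The six runs have $\frac{p-5}2$, $1$, $\frac{p+1}2$, $\frac{p-1}2$, $2$ and $\frac{p-1}2$ steps.

Put $y_i:=1+ip$. The indices $4,0,-2,-4,-6,-8$ are distinct modulo $p$. Five of the rungs have the form $\{\pm y_i,\pm y_j\}$, with the distinct index pairs $\{0,-2\}$, $\{-2,4\}$, $\{-6,-4\}$, $\{-6,-8\}$ and $\{0,4\}$. Every other rung is $\{\pm y_i,\pm x\}$ with $x\not\equiv\pm1\pmod p$, and so determines $i$. For $i=-2$ there are three, with $x\equiv5,3,0\pmod p$. For each $i\in\{0,-6,-8,4\}$ we have $x=\pm3p+ly_i$, with a fixed sign and distinct even integers $l$ of absolute value less than $p$. Two such values, equal or not, can have sum zero only if the two values of $l$ have sum zero, and then $6p\equiv0\pmod{p^2}$, which is false. So all the vertices are irregular and all the rungs are distinct.
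\end{proof}

\section{The case \texorpdfstring{$v\equiv14,22\pmod{24}$}{v = 14, 22 (mod 24)}}\label{sec:14}

For odd $n$, we label the even elements of $\Z_{2n}$ by their residues $x$ modulo $n$, and write $x':=x+h$.

\subsection{The orders \texorpdfstring{$2p$}{2p}}

\begin{proposition}\label{prop:2p}
For every prime $p\ge11$ with $p\equiv3\pmod4$, there is a cyclic $\SQS(2p)$ with exactly one short orbit.
\end{proposition}

\begin{proof}
Take all kites except $Q(1)$ and $Q(3)$, together with $Q_1(1)$, $Q_2(3)$ and
$$
\{0',1,2,3\},\quad\{0',-1,2,5\},\quad\{0',1,-1,-2\},\quad\{0',-2,-3,-5\},\quad\{0',2',3,-3\}.
$$
The twenty triples of these five blocks represent $I(1),I(1'),I(3),I(3')$ and both halves of each of the eight vertices
$$
T(3),\quad[1,2],\quad[2,3],\quad[1,3],\quad[3,5],\quad[-1,2],\quad[2,5],\quad[-1,5].
$$
The block $Q_2(3)$ covers $[3,6]$. By Theorem~\ref{thm:matching}, it remains to match the other mixed vertices.

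For $r\in\Z_p^\times$, let $\sigma(r)$ be the odd integer in $[1,p-2]$ congruent to $\pm r$. Give the vertex $[x,y]$ the \emph{position} $\sigma((x+y)/(x-y))$ on line $x-y$. Each line is then a path with consecutive positions $3,5,\ldots,p-2$. Distinct lines $e,f$ are joined by one rung $\langle e,f\rangle$, whose ends have positions $\sigma(f/e)$ on line $e$ and $\sigma(e/f)$ on line $f$.

Call a set of positions \emph{good} if it is empty or if its elements, in increasing order, are congruent to $3,1,\ldots,3,1$ modulo $4$. Deleting a good set leaves a union of even paths. It therefore suffices to add blocks so that the covered positions on each line form a good set. With $k:=\lfloor p/12\rfloor$, the positions covered so far are
$$
\begin{array}{c|cccc}
\text{line}&1&2&3&6\\\hline
\text{positions}&3,\ 5&p-4,\ p-2&3,\ 8k+5,\ 8k+7&4k+3
\end{array}
$$
In particular, the nine mixed vertices above are distinct. Only lines $3$ and $6$ need correction.

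\smallskip\noindent\emph{Case 1: $p\equiv3\pmod8$.} Add $\langle3,6\rangle$. It covers position $p-2$ on line $3$ and position $(p-1)/2$ on line $6$, which makes both sets good.

\smallskip\noindent\emph{Case 2: $p=24j+7$ with $j\ge1$.} Here $p=31$ or $p\ge79$, and the lines $1,2,3,6,12,18,24,36,54$ are distinct. Add
$$
\langle3,18\rangle,\ \langle18,54\rangle,\ \langle54,36\rangle,\ \langle36,24\rangle,\ \langle24,12\rangle,\ \langle12,6\rangle.
$$
The lines involved receive the good sets
$$
\begin{array}{c|l@{\qquad}c|l}
3&3,\ 16j+5,\ 16j+7,\ 24j+1&24&12j+3,\ 12j+5\\
18&3,\ 4j+1&12&12j+3,\ 24j+5\\
54&8j+3,\ 16j+5&6&8j+3,\ 24j+5\\
36&8j+3,\ 12j+5&&
\end{array}
$$

\noindent\emph{Case 3: $p=24j+23$ with $j\ge1$.} Add $\langle3,6\rangle$ and the base blocks $\pm\{3,-3,16',18'\}$. The latter cover $[13,15]$, $[19,21]$, $[13,19]$ and $[15,21]$. We obtain the good sets
$$
\begin{array}{c|l}
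2&p-20,\ p-14,\ p-4,\ p-2\\
3&3,\ 16j+13,\ 16j+15,\ 24j+21\\
6&8j+7,\ 8j+13,\ 12j+11,\ 24j+17
\end{array}
$$

\noindent\emph{Case 4: $p=23$.} Add $\langle3,5\rangle$, $\langle3,8\rangle$, $\langle3,10\rangle$, $\langle5,10\rangle$, $\langle6,10\rangle$ and $\langle8,10\rangle$. The lines $3,5,6,8,10$ receive the good sets $\{3,5,11,13,15,17\}$, $\{19,21\}$, $\{7,17\}$, $\{7,9\}$ and $\{11,13,19,21\}$, respectively.
\end{proof}

\subsection{Multiples of \texorpdfstring{$14$}{14}}

A $(v,14)$-design cannot be filled. We instead change one tiling so that some triples inside the subgroup can be covered by blocks that leave it.

\begin{proposition}\label{prop:14}
If $m>1$ is odd and there is an $R$-cyclic $\SQS(2m)$, then there is a cyclic $\SQS(14m)$ with exactly one short orbit.
\end{proposition}

\begin{proof}
Apply the construction of Lemma~\ref{lem:inflate} with $g=2$ and $n=7$, so that $W\cong\Z_{14}$. For one class $\pm d+W$, use the following tiling. Its $1$-factors are
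\begin{align*}
F_0&=\{00',\ 12,\ 56,\ 34,\ 1'6',\ 2'5',\ 3'4'\},&
F_1&=\{11',\ 04',\ 25',\ 36',\ 63',\ 45,\ 0'2'\},\\
F_2&=\{22',\ 01',\ 43',\ 56',\ 65',\ 13,\ 0'4'\},&
F_3&=\{33',\ 02',\ 64',\ 15',\ 51',\ 24,\ 0'6'\},
\end{align*}
and $F_{-c}=-F_c$. Its pieces are the $4$-cycles $\{2,5\}\times\{3',4'\}$ and $\{3,4\}\times\{2',5'\}$, the path $(3,0',4)$, and the ten paths
$$
\pm(0,3,6),\quad\pm(4,6',1),\quad\pm(4',5',6'),\quad\pm(1',3',5'),\quad\pm(5',1',4').
$$
These use $79$ distinct edges. The leave consists of the twelve edges of the complete tripartite graph with parts $\{0,0'\}$, $\{1,2\}$ and $\{-1,-2\}$, and is invariant under negation.

Add the eight base blocks obtained by choosing one point from each of
$$
(0,0'),\qquad(1,2),\qquad(-1,-2),\qquad(d,-d),
$$
with the second point chosen an even number of times. Each triple meeting three of the pairs lies in exactly one of these blocks. The $24$ such triples containing $d$ or $-d$ are the ones left uncovered by the tiling. The other eight represent $I(1),I(1'),I(2),I(2')$ and both halves of the vertices $T(3)$ and $[1,-2]$ of $\K_{14}$.

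Inside $W$, add $Q(3)$, $Q_1(1)$ and $Q_2(2)$, the last of which covers $[2,-3]$. The four vertices of $\K_{14}$ that remain are matched by $[1,2]\sim[2,3]$ and $[1,3]\sim[1,-3]$. Only $Q_1(1)$ has a short orbit.
\end{proof}

\section{The case \texorpdfstring{$v\equiv8,16\pmod{24}$}{v = 8, 16 (mod 24)}}\label{sec:8}

\begin{lemma}\label{lem:16}
If $16\mid v$ and $3\nmid v$, then there is a $(v,v/2)$-design.
\end{lemma}

\begin{proof}
The ten mixed vertices of $\K_{16}$ are matched by
$$
[1,3]\sim[1,-3],\quad[1,5]\sim[1,-5],\quad[3,5]\sim[5,7],\quad[1,7]\sim[3,-7],\quad[3,7]\sim[5,-7].
$$
With $Q(1)$ and $Q(3)$, these edges form a reversible $(16,8)$-design. Apply Lemma~\ref{lem:inflate} with $n$ equal to the odd part of $v$, and then apply Lemma~\ref{lem:double} as often as needed.
\end{proof}

\begin{proposition}\label{prop:8p}
For every prime $p\ge5$, there is a cyclic $\SQS(8p)$.
\end{proposition}

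\begin{proof}
By Proposition~\ref{prop:4p}, it suffices to cover the mixed triples. Let $y$ generate $\Z_{8p}$, let $z$ have order $8$, and put $w:=y+z$. Take all kites $Q(d)$ with $d$ odd, except $Q(y)$ and $Q(z)$. Add $Q_1(y)$, $Q_2(z)$ and
\begin{gather*}
\{0,w,y,-y\},\quad\{h,-w,y,-y\},\quad\{h,w,y,-z\},\\
\{0,w,z,-z\},\quad\{h,-w,z,-z\},\quad\{h,w,z,-y\}.
\end{gather*}
The block $Q_2(z)$ covers the only vertex arising from the subgroup of order $8$. The identities
$$
w-\{0,w,y\}=\{0,w,z\},\quad y-\{0,w,-z\}=\{w,y,-z\},\quad z-\{0,w,-y\}=\{w,z,-y\}
$$
show that the $24$ triples of the six displayed blocks represent $I(y)$, $I(y+h)$, $I(z)$, $I(z+h)$ and both halves of each of
\begin{equation}\label{eq:ten}
\begin{gathered}
(w;z),\quad(w;-z),\quad(w;-y),\quad(w;z+h),\\
(w+h;h\pm y),\quad(w+h;h\pm z),\quad(2y;w+y),\quad(2z;w+z).
\end{gathered}
\end{equation}
For the choices of $y$ and $z$ below, these are ten distinct vertices. We shall select rungs so that what remains of each line is a union of even paths and even cycles.

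For $p=5$, take $y=1$ and $z=25$ in $\Z_{40}$, and select the rungs at
$$
(6;9),\ (6;15),\ (6;17),\ (26;7),\ (18;11),\ (10;1),\ (10;3),\ (10;13),\ (10;21),\ (10;31).
$$
The lines then break into paths with the following numbers of vertices:
$$
\begin{array}{c|ccccccccc}
\text{line}&2&4&6&8&10&12&16&18&26\\\hline
\text{paths}&6,2&8&2&4,4&2&2,4&4,4&8&4
\end{array}
$$

Now let $p\ge7$. Identify $\Z_{8p}$ with $\Z_8\times\Z_p$, and take $y=(7,1)$ and $z=(1,0)$, so that $w=(0,1)$. Let $a$ range over $\Z_p^\times$, and let $c$ range over a set of representatives of $\Z_p^\times/\{\pm1\}$ containing $1$, $2$ and $4$. The lines are as follows, with the rungs computed from $(e;t)\sim(2t-e;t)$.
\begin{itemize}
\item Line $e=(6,a)$ is a path $\mathsf A_a$. If $2u=e$, its vertices are $(e;(2j+1)u)$ with $1\le j\le2p-1$, and replacing $u$ by $u+h$ reverses the numbering. The rung at $j\ne p$ leads to line $(4j,2ja)$.
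\item Line $e=(4,c)$ is a $2p$-cycle $\mathsf B_c$ with vertices $(e;(1,c/2)+ke)$, $k\in\Z_{2p}$. For $k\ne0,p$, the rung at $k$ leads to an odd position of $\mathsf A_{2kc}$.
\item Line $e=(0,c)$, denoted by $\mathsf C_c$, consists of two $p$-cycles, on which $t$ has first coordinate $1$ and $5$, respectively. For even $j$, the rungs at positions $j$ and $2p-j$ of $\mathsf A_a$ lead to the two different cycles of one such line.
\item Line $e=(2,0)$ consists of the vertex covered by $Q_2(z)$ and of the $4$-cycles $\mathsf D_c$ with vertices $(e;(i,c/2))$, $i$ odd. The four rungs at $\mathsf D_c$ lead to the two cycles of $\mathsf C_c$ and to positions $0$ and $p$ of $\mathsf B_c$.
\end{itemize}

The first four vertices in~\eqref{eq:ten} are three consecutive vertices on one cycle of $\mathsf C_1$ and one vertex on the other. The next four have $t=(5,-1),(1,0),(5,0),(1,1)$ on $\mathsf B_1$, so their positions are $k_0-1,k_0,k_0+p,k_0+p+1$ for some $k_0$. Thus $\mathsf B_1$, $\mathsf C_1$ and $\mathsf D_1$ need no rungs. The ninth vertex is at an even position of $\mathsf A_2$. The tenth is a vertex of $\mathsf D_2$ whose rung leads to $\mathsf C_2$. We select rungs in three stages.

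First, for each $c\ne1$, select all rungs at $\mathsf D_c$, except the one at the tenth vertex. This removes positions $0$ and $p$ from $\mathsf B_c$. It also removes one vertex from each cycle of $\mathsf C_c$, except for one cycle of $\mathsf C_2$. Select the rung from that cycle to $\mathsf A_{-2}$, which ends at an even position.

Second, each of $\mathsf A_2$ and $\mathsf A_{-2}$ has now lost one even position. Number each path so that this position is less than $p$. On both paths, select the rungs at $j=1$ and at the odd $j$ with $p<j<2p$ and $2j\equiv\pm1\pmod p$. Only even subpaths remain. The four rungs end on $\mathsf B_4$ at positions congruent to $1/4$ and $-1/4$ modulo $p$, and on $\mathsf B_2$ at positions congruent to $1/2$ and $-1/2$. Since $p\ge7$, none of these residues is $0$ or $\pm1$.

Third, on each $\mathsf B_c$ with $c\ne1$, select two more rungs, at positions congruent to $1$ and $-1$ modulo $p$. Every $\mathsf A_a$ with $a\ne\pm2$ then loses exactly one odd position, as required. We must choose the two positions so that the positions removed from $\mathsf B_c$ alternate in parity around the cycle. For $c\ne2,4$, choose $1$ and $p-1$. For $c\in\{2,4\}$, the positions already removed are $0,p,k,k'$ with $k+k'\equiv0\pmod p$. After rotating by $p$ and exchanging $k$ and $k'$ if necessary, we have $1<k<p-1$ and $k<k'$. Then choose the two positions from the table
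$$
\begin{array}{c|cc}
&k\text{ even}&k\text{ odd}\\\hline
k'=p-k&1,\ p-1&p+1,\ 2p-1\\
k'=2p-k&1,\ 2p-1&p-1,\ p+1
\end{array}
$$
In each case the six removed positions alternate in parity.
\end{proof}

\section{Existence of cyclic Steiner quadruple systems}\label{sec:existence}

In all three theorems, necessity follows from Lemma~\ref{lem:necessary} and the condition $v\equiv2,4\pmod6$. We prove sufficiency. The empty system on $\Z_2$ and the single block $\Z_4$ are $S$-cyclic.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Write $v=gm$ with $g\in\{2,4\}$ and $\gcd(m,6)=1$. If $g=2$, then $m\equiv1\pmod4$. In this case, split $m$ into factors each of which is a prime congruent to $1$ modulo $4$ or a product of two primes congruent to $3$ modulo $4$. If $g=4$, split $m$ into primes. For each factor $n$, Propositions~\ref{prop:4p} and~\ref{prop:2pq} give an $R$-cyclic $\SQS(gn)$.

For odd $k$, an $R$-cyclic $\SQS(2k)$ is a reversible $(2k,2)$-design. An $R$-cyclic $\SQS(4k)$ contains all kites, and deleting the orbit of the subgroup of order $4$ leaves a reversible $(4k,4)$-design. Lemma~\ref{lem:inflate} and filling therefore turn $R$-cyclic systems of orders $gk$ and $gn$ into one of order $gkn$. The theorem follows by induction on the number of factors.
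\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take an $R$-cyclic system of order $v\equiv2,10\pmod{24}$. A block in a short orbit would contain two points with difference $h$, and so would be a kite. Since $4\nmid v$, all kite orbits are full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Write $v=2^am$ with $a\ge1$ and $\gcd(m,6)=1$. Theorem~\ref{thm:R} covers $a=2$, and also $a=1$ with $m\equiv1\pmod4$.

Let $a=1$, $m\equiv3\pmod4$ and $m\ne7$. Write $m=kp$ with a prime $p\equiv3\pmod4$. Then $k\equiv1\pmod4$, so there is an $R$-cyclic $\SQS(2k)$. If $p\ge11$, Lemma~\ref{lem:inflate} gives a $(2m,2p)$-design, which we fill by Proposition~\ref{prop:2p}. If $p=7$, then $k>1$ and Proposition~\ref{prop:14} applies. In both cases the system has exactly one short orbit.

Let $a=3$ and $m>1$, and let $p$ be a prime divisor of $m$. Theorem~\ref{thm:R} gives a reversible $(4m/p,4)$-design. Lemmas~\ref{lem:inflate} and~\ref{lem:double} turn it into an $(8m,8p)$-design, which we fill by Proposition~\ref{prop:8p}.

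Finally, for $a\ge4$, Lemma~\ref{lem:16} reduces the order $v$ to the order $v/2$. If $m>1$, repeating this step leads to $8m$. If $m=1$ and $v\ne16$, it leads to $32$, and a cyclic $\SQS(32)$ exists by~\cite{GG32}.
\end{proof}

\begin{remark}\label{rem:S}
With the tiling described before Lemma~\ref{lem:tiling}, the construction in Lemma~\ref{lem:inflate} turns kites and trapezoids into kites and trapezoids. If $v$ has no prime divisor congruent to $3$ modulo $4$, the proof of Theorem~\ref{thm:R} therefore gives an $S$-cyclic system. This proves the existence part of Theorem~\ref{thm:LF} without a spectral estimate or a computer.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

We have determined the orders of the cyclic, strictly cyclic and $R$-cyclic Steiner quadruple systems. The constructions also give optimal codes. A $(v,4,2,2)$ optical orthogonal code is the same as a list of $4$-subsets of $\Z_v$ whose triples lie in distinct full orbits, so it has at most $\lfloor(v-1)(v-2)/24\rfloor$ codewords. For $8\nmid v$, our systems have at most one short orbit, and it covers at most two orbits of triples. Their full orbits therefore attain this bound for every
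$$
v\equiv2,4,10,14,20,22\pmod{24},\qquad v\ne14.
$$

For $8\mid v$, Lemma~\ref{lem:double} may introduce many short orbits, and we have not determined the least possible number. It would also be of interest to extend Theorem~\ref{thm:cyclic} to noncyclic abelian groups, as was done in~\cite{LiuFeng} for symmetric systems.

\end{document}
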